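# Generalized TASEP on open chains: an injection–ejection duality and the exact phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine rigorously the phase diagram of the generalized Totally Asymmetric Simple Exclusion Process (gTASEP) on an open chain with its original injection condition. This diagram had only been conjectured from simulations, and analytical work required a modified injection condition. The main tool is a duality, exact for every chain length, which exchanges injection and ejection although the model has no particle–hole symmetry. We find the limiting current in closed form, show that the coexistence line is straight, and identify the local state of the bulk in all three phases. The same proof establishes the phase diagram predicted for the modified condition.

## I. Introduction

The TASEP describes hard-core particles that hop in one direction along a chain. It serves as a minimal model of vehicular and biological traffic. With open ends it has low-density (LD), high-density (HD) and maximal-current (MC) phases, known exactly for the standard updates [1–3].

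The gTASEP [4–6] has two hopping probabilities: $p$ for the head of a cluster and $p_m$ for the particles that follow it. Its original open version, V1, was introduced in [7,8]. Bunzarova, Pesheva and Brankov [9] conjectured from simulations that V1 has three phases, with $\alpha_c=\beta_c$ and a straight coexistence line. They observed an unexplained equality of the currents at $(\alpha,\beta)$ and $(\beta,\alpha)$. They also listed the calculation of the current and of the end densities as open problems.

Povolotsky, Pesheva and Bunzarova [10] changed the injection rule. On the line $(1-\alpha)(1-\beta)=1-p$, the stationary state of their version V2 is a piece of a stationary state of the infinite chain. From this they obtained a phase diagram for V2, supported by simulations and developed in [11]. To my knowledge it has not been proved.

The extremal current principle [12,13] does not determine the diagram of V1, because it needs the reservoir densities as input and the V1 rule specifies none. The rigorous forms of the principle [14,15] concern continuous-time systems with product invariant measures.

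Here we solve both versions for all $0<p<1$ and $0\le p_m<1$. For V1 the stationary current converges to $\mathcal J(\min\{\alpha,\beta,\sigma\})$, where

$$\frac1{\mathcal J(s)}=\frac1s+\frac{1-p}{p-s}+\frac{p-p_m}{p-p_ms},\qquad 0<s<p, \tag{1}$$

and $\sigma$ is the maximum point of $\mathcal J$. The function (1) is the known ring current [5] in a convenient parametrization. The new results are the duality, the solution of V1, and the proof of which bulk state each version selects.

Section II defines the model and Section III develops the tools. In Section IV the two phase diagrams are derived and compared.

## II. The model

We write $\mu=p_m$ and $a\wedge b=\min\{a,b\}$. Throughout, $0<p<1$, $0\le\mu<1$, $0<\alpha,\beta\le1$ and $L\ge2$. The occupation numbers $\tau_1,\dots,\tau_L$ are updated from right to left in each time step.

- A particle at site $L$ leaves with probability $\beta$.
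- Any other particle hops to the right with probability $p$ if the target site was empty at the start of the step, and with probability $\mu$ if that site has just been vacated.
- A particle enters site 1 with probability $\alpha$ if the site was empty at the start of the step, and with probability $\tilde\alpha$ if it has just been vacated.

The two versions are

$$\text{V1: }\ \tilde\alpha=\frac{\alpha\mu}{p}\wedge1,\qquad\quad \text{V2: }\ \tilde\alpha=\frac{\alpha\mu(1-p)}{\alpha\mu(1-p)+p(1-\mu)(1-\alpha)}, \tag{2}$$

with $\tilde\alpha=0$ if $\mu=0$. In both, $\tilde\alpha$ is nondecreasing in $\alpha$ and equals $\mu$ at $\alpha=p$.

A *system* is a triple $S=(\alpha,\tilde\alpha,\beta)$, and $S\ge S'$ is meant componentwise. Within a given version we write simply $(\alpha,\beta)$. The configuration $1\cdots10$ can be reached from every other, so the stationary state is unique. Its current is denoted by $J_L$.

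## III. Analytical treatment of gTASEP on open tracks

### A. Holes and heights

Put $N=L+1$ and give a hole at site $i$ the position $y=N-i$. Holes waiting to enter at the right end have $y=0$. Holes that have left at the left end have $y=N$. Label the holes by $j\in\mathbb Z$ in order of passage. Then $y_j\le b(y_{j-1})$, where

$$b(0)=0,\qquad b(y)=y-1\ \ (1\le y\le L),\qquad b(N)=N.$$

Bond $x\in\{1,\dots,N\}$ joins positions $x-1$ and $x$. Set $a_1=\beta$, $(a_N,\tilde a_N)=(\alpha,\tilde\alpha)$, and $(a_x,\tilde a_x)=(p,\mu)$ otherwise. In one step each hole independently chooses a target $Y_j\ge y_j$ and moves to $Y_j\wedge b(y_{j-1})$, where $y_{j-1}$ is the old position of its predecessor. The targets satisfy $\mathbb P(Y_j\ge y')=Q(y_j,y')$, with

$$Q(y,y')=a_{y+1}\tilde a_{y+2}\cdots\tilde a_{y'}\ \ (y'>y),\qquad Q(y,y')=1\ \ (y'\le y). \tag{3}$$

The height $h(x)=\max\{j:y_j\ge x\}$, $1\le x\le N$, satisfies $h(x)-h(x+1)=1-\tau_{N-x}$. Its increment $h(x,t)-h(x,0)$ counts the jumps across bond $x$ and grows by 0 or 1 per step. Order and minima of heights correspond to order and minima of hole positions. Adding an integer to $h$ only relabels the holes.

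### B. The duality

Define the reflected height $\hat h(x)=-h(N+1-x)$, or equivalently $\hat y_j=N-y_{1-j}$.

**Theorem 1.** *In V1 with $\mu\alpha\le p$ and $\mu\beta\le p$, for all heights $h,g$ and all times $t$,*

$$\mathbb P^{(\alpha,\beta)}_{h}\big(h(\cdot,t)\ge g\big)=\mathbb P^{(\beta,\alpha)}_{\hat g}\big(h(\cdot,t)\ge\hat h\big), \tag{4}$$

*where the subscript is the initial condition. In particular, the number of particles injected by time $t$ into an initially empty $(\alpha,\beta)$ chain has the same law as the number ejected from an initially full $(\beta,\alpha)$ chain. Hence $J_L(\alpha,\beta)=J_L(\beta,\alpha)$ for every $L$.*

*Proof.* Let $y,y'$ be the hole positions of $h,g$. For $t=1$ the left side of (4) is

$$\prod_j Q(y_j,y'_j)\ \prod_j\mathbf 1\{b(y_{j-1})\ge y'_j\}. \tag{5}$$

The hypothesis gives $\tilde a_x=(\mu/p)a_x$ in both systems, so

$$Q(y,y')=(\mu/p)^{y'-y-1}a_{y+1}\cdots a_{y'}\qquad(y'>y).$$

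This is unchanged if we replace $(y,y')$ by $(N-y',N-y)$ and reverse the sequence $a_1,\dots,a_N$, that is, exchange $\alpha$ and $\beta$.

The condition $b(y)\ge y'$ means that $y>y'$, or $y=N$, or $y'=0$. It is unchanged by the same replacement. After relabelling, (5) is therefore the right side of (4).

Let $\mathsf P,\mathsf P'$ be the two transition matrices and $H(h,g)=\mathbf 1\{h\ge\hat g\}$. We have shown that $\mathsf PH=H\mathsf P'^{\top}$. Iterating gives (4) for all $t$.

The choice $h(x)=N-x$, $g\equiv n$ gives the statement on particle numbers. Taking means, dividing by $t$ and letting $t\to\infty$ gives the equality of currents. ∎

This is a duality of Siegmund type [16]. Related reversal symmetries are known for production lines [17] and for the ordinary TASEP with disorder [18].

### C. Markov stationary states

For $0<s<p$ put

$$u=\frac{p-s}{p(1-s)},\qquad z=\frac{p-s}{p-\mu s},\qquad \psi(s)=\frac{p(1-\mu)(1-s)}{(p-s)(p-\mu s)}.$$

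Consider the stationary Markov chain on $\{0,1\}$ with transition rows $P_0=(1-u,u)$ and $P_1=(1-z,z)$. Its density is

$$\rho(s)=\frac1{1+s\psi(s)}=\frac{\mathcal J(s)}s. \tag{6}$$

The function $\psi$ is positive, increasing and convex. So $k(s)=1+s\psi(s)$ has $k',k''>0$, and $\rho(s)$ decreases from 1 to 0. Denote its inverse by $s_\rho$ and the law of the chain by $\pi_\rho$.

The function $f(\rho)=\mathcal J(s_\rho)=\rho\,k^{-1}(1/\rho)$ has $f''=\rho^{-3}(k^{-1})''(1/\rho)<0$ and vanishes at 0 and 1. It therefore attains its maximum $J_{\max}$ at a unique point $\rho_c=\rho(\sigma)$. For $0<J\le J_{\max}$, let $\rho_-(J)\le\rho_+(J)$ be the solutions of $f(\rho)=J$.

Let $B_\rho$ be the system $(pu,\mu z,s)$ with $s=s_\rho$. These are the V2 systems on the line $(1-\alpha)(1-\beta)=1-p$. Their injection probability $\alpha_\rho=pu$ increases with $\rho$, and $B_\rho\le(p,\mu,p)$. The next lemma is the result of [10], verified here for completeness.

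**Lemma 1.** *The restriction of $\pi_\rho$ to $L$ sites is stationary for $B_\rho$, with current $f(\rho)$.*

*Proof.* Start from $\pi_\rho$ and stop the sweep just after the bond to the right of site $i$. That site is in a state $e\in\{0,1,*\}$, where $*$ means just vacated. Put $R_0=(s/p,1-s/p)$, $R_1=(1-s)P_1$ and $R_*=(0,s)$.

We claim that the old values $\tau$, the state $e$ and the new values $\tau'$ have the joint law

$$\pi_\rho(\tau_1,\dots,\tau_i)\,R_e(\tau'_{i+1})\,P_{\tau'_{i+1}}(\tau'_{i+2})\cdots P_{\tau'_L}(\tau'_{L+1}).$$

Here $e$ determines $\tau_i$, and $\tau'_{L+1}$ is an auxiliary variable. For $i=L$ this is the ejection rule. Passing from $i$ to $i-1$ requires

$$(1-u)R_0+uR_*=R_0(0)P_0,\qquad uR_1=R_0(1)P_1,\qquad zR_1=R_1(1)P_1,$$
$$p(1-z)R_0+\mu zR_*=R_*(1)P_1,\qquad (1-p)(1-z)R_0+(1-\mu)zR_*=R_1(0)P_0.$$

These identities follow from $u(1-s)=1-s/p$ and $(1-z)(p-s)=(1-\mu)zs$.

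For the injection step use $(1-\rho)u=\rho(1-z)$. The outcome $\tau'_1=1$ has weight $(1-\rho)puR_0+\rho\mu zR_*+\rho R_1=\rho P_1$. The two outcomes together have weight $(1-\rho)R_0+\rho(R_1+R_*)=(1-\rho,\rho)$, so $\tau'_1=0$ has weight $(1-\rho)P_0$. The new law is thus $\pi_\rho$. The exit current is $s\rho=f(\rho)$. ∎

### D. Comparison of long chains

From now on $L\to\infty$ and $T=\lfloor cL\rfloor$ with $c>0$ fixed. Put $C=2/(1-\mu)$. The symbol $o(L)$ denotes an error whose ratio to $L$ tends to zero in probability, uniformly in $x$. Initial conditions may be random and may depend arbitrarily on $L$, so the estimates are uniform in them.

Part (a) below adapts Seppäläinen's envelope property [19] to these boundaries.

**Lemma 2.** *(a) Let $S\ge S'$ and $\beta'\le p$. Let $h$ evolve by $S$, and $h',h''$ by $S'$. If $h\ge h'\wedge h''-o(L)$ at time 0, the processes can be coupled so that this also holds at time $T$.*

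*(b) Let $(C+1)c<1$ and start two systems from the same height. They can be coupled so that, with probability tending to 1, their heights at time $T$ agree*

- *for $x\le L-T$, if they share $\beta$;*
- *for $x\ge CT$, if they share $(\alpha,\tilde\alpha)$.*

*Proof.* Take independent uniform variables $U_{j,t}$ and set $K^a_{j,t}=\#\{k\ge1:U_{j,t}<a\mu^{k-1}\}$. The truncated positions $v_j=y_j\wedge L$ evolve by

$$v_j(t+1)=G_{j,t}(v_j(t))\wedge b(y_{j-1}(t)), \tag{7}$$

where $G(0)=K^\beta\wedge L$ and $G(v)=(v+K^p)\wedge L$ for $v\ge1$.

Give each hole an independent delay $W_j\ge0$, with $\mathbb P(W_j\ge w)=(1-\tilde\alpha)(1-\alpha)^{w-1}$ for $w\ge1$. If $v_j$ first equals $L$ at time $\theta_j$, the hole moves to $N$ at time $\theta_j+W_j$. A hole initially at $L$ leaves instead after a geometric time of parameter $\alpha$. This reproduces (3). Different systems use the same $U$, and their delays are coupled by quantiles.

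(a) Suppose first that no hole starts at $L$ and that the inequality is exact. For $S'$ the map $G$ is nondecreasing, since $\beta'\le p$. So is $b$, and both maps commute with minima.

Use induction on $j$, starting from the holes that have already left in all the processes. By (7), the evolution from $h'\wedge h''$ has $v_j=v'_j\wedge v''_j$ at all times. Its exit time for hole $j$ is then the later of the two exit times, because $W_j$ is common. Hence the evolution of the minimum is the minimum of the evolutions. Passing from $S'$ to $S$ increases $G$ and decreases $W_j$, so the same induction gives $h\ge h'\wedge h''$ at all times.

In general, first run each process until site 1 is occupied. This takes a geometric time independent of $L$, and changes the heights at times 0 and $T$ by at most that amount. Then raise $h$ by the integer $o(L)$ that makes the initial inequality exact.

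(b) If $\beta$ is shared, (7) shows by induction on $t$ that all $y_j(t)\wedge(L-t)$ agree.

If the injection rule is shared, put $r_0=0$ and $r_{t+1}=r_t+K^1_{j_t,t}$, where $j_t$ is the smallest label with $y_j(t)\le r_t$. We claim that, while $r_t<L$, the holes beyond $r_t$ have the same labels, positions and remaining delays in both systems. Indeed, these holes evolve independently of the ones behind them. Hole $j_t$ cannot pass $r_{t+1}$ in one step, and later holes cannot pass $r_t$.

The increments of $r_t$ are i.i.d. with mean $C/2$. So $r_T<CT<L$ with probability tending to 1. ∎

Let $\phi_\rho(x)=-(1-\rho)x$. When a real profile is used as an initial condition, its integer part is meant.

**Lemma 3.** *In the stationary system $B_\rho$ with $h(1,0)=0$, one has $h(x,t)=\phi_\rho(x)+f(\rho)t+o(L)$ for $t=0$ and $t=T$.*

*Proof.* By the law of large numbers for $\pi_\rho$, the difference $h(\cdot,t)-\phi_\rho$ is constant in $x$ up to $o(L)$. It remains to follow the spatial average $\bar h(t)$.

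The quantity $N(\bar h(t+1)-\bar h(t))$ is the total displacement of the holes in one step. Up to two boundary terms of bounded mean, it is a sum over the i.i.d. gaps between holes. Thus $\bar h(t+1)-\bar h(t)\in[0,1]$ converges in probability, and so in mean, to a constant. That constant must be its expectation $f(\rho)$. Stationarity now gives $\mathbb E|\bar h(T)-\bar h(0)-f(\rho)T|=o(T)$. ∎

Put $M_\rho(t)=\min_x[h(x,t)-\phi_\rho(x)]$. We say that a system **carries** $(\rho,J)$ if, for all $c>0$ and all initial conditions,

$$M_\rho(T)\ge M_\rho(0)+JT-o(L). \tag{8}$$

By the Markov property it is enough to check small $c$. Lemmas 2(a) and 3 show that

$$\text{every }S\ge B_\rho\text{ carries }(\rho,f(\rho)). \tag{9}$$

### E. The state of the bulk

We say that *the bulk is in the state* $\pi_\rho$ if the following holds for every finite 0–1 word $w$ and all $0\le a<a'\le1$. In the stationary state, the frequency of $w$ between sites $aL$ and $a'L$ converges in probability to $\pi_\rho(w)$.

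**Lemma 4.** *Fix any system. Suppose that, along a sequence of lengths, $J_L\to J>0$ and the mean density tends to $\bar\rho$. Then $J\le f(\bar\rho)$. If equality holds, the bulk is in the state $\pi_{\bar\rho}$ along this sequence.*

*Proof.* Let $n_j=y_{j-1}-y_j-1$ be the gap between consecutive holes inside the chain, and write $K=K^p$. Hole $j$ advances by $n_j\wedge K_j$, so away from the ends

$$n_j\mapsto(n_j-K_j)_++n_{j-1}\wedge K_{j-1}. \tag{10}$$

Counting jumps gives $J\le\bar\rho$ and $J\le(1-\bar\rho)\mathbb EK$. Hence $0<\bar\rho<1$.

Along a further subsequence, define the law of the gaps seen from a typical hole by

$$\nu(F)=\lim\frac1{(1-\bar\rho)L}\,\mathbb E\sum_jF(n_{j+\cdot}).$$

Here $F$ is bounded and local, and the sum runs over holes for which the required gaps lie in the chain. Tightness holds because the gaps sum to at most the number of particles. At most one hole enters and one leaves per step, so $\nu$ is invariant under shifts and under (10). Moreover,

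$$\nu(n_0)\le\bar m:=\frac{\bar\rho}{1-\bar\rho},\qquad \mathbb E_\nu(n_0\wedge K)=\frac J{1-\bar\rho}.$$

For $B_\rho$ this construction gives an i.i.d. invariant law $\nu_m$ with mean $m=\rho/(1-\rho)$. Its flux is $\Phi(m)=(1+m)f\big(m/(1+m)\big)$. This function is strictly concave and positive on $(0,\infty)$, hence strictly increasing. The laws $\nu_m$ depend continuously on $m\ge0$, with $\nu_0$ concentrated on $n\equiv0$.

We show that $\nu$ is a mixture of the $\nu_m$, following the coupling argument of Liggett and Andjel [20]. Run two copies $n,n'$ of (10) with common $K$. Time averaging gives a stationary, shift-invariant coupling of $\nu$ and $\nu_m$.

The discrepancy $d_j=n_j-n'_j$ splits into a part that stays at $j$ and a part that moves to $j+1$. Neither part has the opposite sign to $d_j$. Since $\mathbb E|d_0|$ is finite and constant in time, parts of opposite signs almost surely never meet.

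Suppose that $\mathbb P(d_0d_k<0)>0$, with $k\ge1$ minimal. On this event $d_1=\dots=d_{k-1}=0$ almost surely. With positive probability,

$$K_0=1,\qquad K_{-1}=K_1=\dots=K_k=0$$

during the next $(n_0\wedge n'_0)+1$ steps. This moves one unit of discrepancy from 0 to 1. For $k=1$ opposite signs meet, and for $k>1$ minimality is contradicted. Hence almost surely $n\le n'$ or $n\ge n'$.

The empirical mean of $n$ decides which inequality holds whenever it differs from $m$. Conditioning on a shift-invariant event does not change the ergodic marginal $\nu_m$. So $\nu$, conditioned on the empirical mean lying in $(m_1,m_2)$, is stochastically between $\nu_{m_1}$ and $\nu_{m_2}$. Empirical mean zero forces $n\equiv0$. Refining the intervals gives $\nu=\int\nu_m\,\gamma(dm)$, where $\gamma$ is the law of the empirical mean.

By Jensen's inequality,

$$\frac J{1-\bar\rho}=\int\Phi\,d\gamma\le\Phi(\bar m)=\frac{f(\bar\rho)}{1-\bar\rho},$$

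and equality forces $\nu=\nu_{\bar m}$.

In that case the mean frequency of each word containing a hole tends to its $\pi_{\bar\rho}$-probability. Words without holes follow by taking complements. Since $\pi_{\bar\rho}$ is ergodic, all but a small expected fraction of blocks of a large fixed length have nearly the right frequency of $w$. This gives convergence in every macroscopic window. ∎

## IV. Phase diagrams of gTASEP V1 and gTASEP V2

Define the capacities of the two ends by

$$J_{\rm out}=\mathcal J(\beta\wedge\sigma),\qquad J_{\rm in}=\begin{cases}\mathcal J(\alpha\wedge\sigma)&\text{in V1},\\[4pt] \mathcal J\Big(\dfrac{p-\bar\alpha}{1-\bar\alpha}\Big),\quad\bar\alpha=\alpha\wedge\dfrac{p-\sigma}{1-\sigma},&\text{in V2}.\end{cases} \tag{11}$$

In V2 this means that $J_{\rm in}=f(\rho)$ if $\alpha=\alpha_\rho$ with $\rho<\rho_c$, and $J_{\rm in}=J_{\max}$ otherwise.

**Theorem 2.** *In both versions, $J_L\to J_\infty:=J_{\rm in}\wedge J_{\rm out}$. The bulk is in the state $\pi_\rho$, where*

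- *$\rho=\rho_-(J_\infty)$ if $J_{\rm in}<J_{\rm out}$ (LD);*
- *$\rho=\rho_+(J_\infty)$ if $J_{\rm out}<J_{\rm in}$ (HD);*
- *$\rho=\rho_c$ if $J_{\rm in}=J_{\rm out}=J_{\max}$ (MC).*

### A. Proof of the lower bound on the current

We prove the stronger statement

$$(\alpha,\beta)\text{ carries }(\rho,J)\quad\text{whenever}\quad0<J\le J_{\rm in}\wedge J_{\rm out}\wedge f(\rho). \tag{12}$$

Write $\rho_\pm=\rho_\pm(J)$, so that $\rho_-\le\rho\le\rho_+$. An end with parameter $p$ has capacity $J_{\max}$. By (9), the system $(p,p)$ carries $(\rho,J)$.

*Step 1: the system $(p,\beta)$, which is common to both versions.* Since $J\le J_{\rm out}$, we have $s_{\rho_+}\le\beta$. Put $S'=(p,s_{\rho_+})$. It carries $(\rho_+,J)$ by (9). Fix $0<\eta<1$, take $(C+1)c\le\eta$, and let

$$\phi=\phi_\rho\wedge(\phi_{\rho_+}-\eta L),\qquad\text{so that}\quad\phi_\rho-\eta L\le\phi\le\phi_\rho.$$

Under $S'$, the process started from $\phi_{\rho_+}-\eta L$ is above $\phi+JT-o(L)$ at time $T$. So is the process started from $\phi_\rho$. For $x\ge CT$ this follows by comparison with $(p,p)$, using Lemma 2(b). For $x<CT$ it holds because heights never decrease and

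$$\phi(x)\le\phi_\rho(x)+CT-\eta L\le\phi_\rho(x)-T.$$

By Lemma 2(a), under $(p,\beta)$ the quantity $\min_x(h-\phi)$ gains at least $JT-o(L)$ from any initial condition. The Markov property extends this to all $c$. Thus (8) holds up to an extra error $\eta L$, and $\eta$ is arbitrary.

*Step 2: the system $(\alpha,p)$ in V2.* Since $J\le J_{\rm in}$, we have $\alpha_{\rho_-}\le\alpha$. Repeat Step 1 with $S'=(\alpha_{\rho_-},p)$ and

$$\phi=\phi_\rho\wedge\big(\phi_{\rho_-}+(\rho-\rho_-)N-\eta L\big).$$

Lemma 2(b) now covers $x\le L-T$. For the remaining $x$ we have $\phi\le\phi_\rho-T$.

*Step 3: the system $(\alpha,p)$ in V1.* For $\alpha\ge p$ use (9). For $\alpha<p$, take $h=\lfloor\phi_\rho\rfloor$ and $k=\lfloor JT-\varepsilon L\rfloor$ with $\varepsilon>0$. Theorem 1 and a relabelling give

$$\mathbb P^{(\alpha,p)}_h\big(h(\cdot,T)\ge h+k\big)=\mathbb P^{(p,\alpha)}_{\hat h}\big(h(\cdot,T)\ge\hat h+k\big).$$

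Here $\hat h$ equals $\phi_\rho$ plus a constant, up to $O(1)$. The exit capacity of $(p,\alpha)$ is $\mathcal J(\alpha\wedge\sigma)\ge J$. So the right side tends to 1 by Step 1. Lemma 2(a) extends the estimate to all initial conditions.

*Step 4: general $(\alpha,\beta)$.* For small $c$, every $x$ satisfies $x\le L-T$ or $x\ge CT$. By Lemma 2(b), we may use $(p,\beta)$ in the first region and $(\alpha,p)$ in the second. This proves (12).

Now start from the stationary state. The difference $M_\rho(t)-h(1,t)$ depends only on the occupation numbers, so

$$\mathbb E[M_\rho(T)-M_\rho(0)]=J_LT,\qquad 0\le M_\rho(T)-M_\rho(0)\le T. \tag{13}$$

Taking $\rho=\rho_c$ in (12) gives $\liminf J_L\ge J_\infty$.

### B. Proof of the upper bound on the current

Lemma 4 gives $\limsup J_L\le J_{\max}$. It remains to treat an end whose capacity $J$ is smaller. We take $c$ small.

*The exit.* Let $\beta=s_\rho$ with $\rho>\rho_c$, and $J=f(\rho)$. For any height $h$ with $h(1)=0$ and any $\eta>0$,

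$$\phi_\rho\ge(h-\eta L)\wedge\big(\phi_{\rho_c}+(\rho-\rho_c)\eta L\big). \tag{14}$$

The first term gives this for $x\le\eta L$, and the second for $x\ge\eta L$.

Evolve all three profiles by $(p,\beta)$ and look at $x=1$ at time $T$. Up to $o(L)$, the left profile is a stationary initial state of $B_\rho$. By Lemmas 2(b) and 3 it reaches $JT+o(L)$. By (12), the last profile reaches at least $JT+(\rho-\rho_c)\eta L-o(L)$, which is macroscopically larger. Lemma 2(a) therefore forces $h(1,T)-\eta L\le JT+o(L)$. As $\eta$ is arbitrary,

$$h(1,T)-h(1,0)\le JT+o(L) \tag{15}$$

for every initial condition. By Lemma 2(b), this holds for every injection rule.

*The entrance in V2.* Let $\alpha=\alpha_\rho$ with $\rho<\rho_c$. Shift $h$, $\phi_\rho$ and $\phi_{\rho_c}$ so that they vanish at $x=N$. Then (14) holds with $\rho_c-\rho$ in place of $\rho-\rho_c$. The same argument, applied to $(\alpha,p)$ at $x=N$, gives

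$$h(N,T)-h(N,0)\le JT+o(L). \tag{16}$$

*The entrance in V1.* Let $\alpha<\sigma$. Apply (4) with the constant height $g\equiv h(N)+n$, and keep only the inequality at $x=1$ on the right:

$$\mathbb P^{(\alpha,p)}_h\big(h(N,T)-h(N,0)\ge n\big)\le\mathbb P^{(p,\alpha)}_{\hat g}\big(h(1,T)-h(1,0)\ge n\big).$$

Thus (15) implies (16) with $J=\mathcal J(\alpha)$.

In both versions Lemma 2(b) extends (16) to every $\beta$. Taking stationary expectations in (15) and (16) gives $\limsup J_L\le J_\infty$.

### C. Proof of the selection of the bulk state

Write $\rho_\pm=\rho_\pm(J_\infty)$. By Lemma 4, every limit point $\bar\rho$ of the mean density lies in $[\rho_-,\rho_+]$. In the MC case this gives $\bar\rho=\rho_c$.

In the HD case, fix $\rho\in(\rho_-,\rho_+)$ and a small $c$. Since $J_L\to J_\infty$, (12) and (13) imply that in the stationary process

$$M_\rho(T)=M_\rho(0)+J_\infty T+o(L).$$

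The system $(\alpha,p)$ carries $(\rho,J')$ with $J'=J_{\rm in}\wedge f(\rho)>J_\infty$. By Lemma 2(b),

$$h(x,T)-\phi_\rho(x)\ge M_\rho(0)+J'T-o(L)\qquad(x\ge CT).$$

So, with probability tending to 1, the minimum defining $M_\rho(T)$ is attained at some $x<CT$. The function $h-\phi_\rho$ is 1-Lipschitz. Hence the number of holes satisfies

$$h(1,T)-h(N,T)\le(1-\rho)L+CT.$$

This gives $\bar\rho\ge\rho-Cc$. Letting $c\downarrow0$ and $\rho\uparrow\rho_+$ yields $\bar\rho=\rho_+$.

In the LD case compare with $(p,\beta)$ instead. The minimum is then attained at some $x>L-T$, so there are at least $(1-\rho)L-T$ holes. Letting $c\downarrow0$ and $\rho\downarrow\rho_-$ yields $\bar\rho=\rho_-$.

In each case $J_\infty=f(\bar\rho)$, and Lemma 4 identifies the bulk state. This completes the proof of Theorem 2. ∎

### D. Explicit results and comparison of the two versions

By (1), two distinct points $s,s^*\in(0,p)$ have the same current exactly when

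$$\frac1{ss^*}=\frac{1-p}{(p-s)(p-s^*)}+\frac{\mu(p-\mu)}{(p-\mu s)(p-\mu s^*)}. \tag{17}$$

This equation is at most quadratic in $s^*$. Setting $s=s^*$ gives the equation for $\sigma$. For V1, Theorem 2 reads as follows.

| Phase | Region | Current | Bulk density |
|---|---|---|---|
| LD | $\alpha<\beta\wedge\sigma$ | $\mathcal J(\alpha)$ | $\mathcal J(\alpha)/\alpha^*$ |
| HD | $\beta<\alpha\wedge\sigma$ | $\mathcal J(\beta)$ | $\mathcal J(\beta)/\beta$ |
| MC | $\alpha,\beta\ge\sigma$ | $\mathcal J(\sigma)$ | $\mathcal J(\sigma)/\sigma$ |

The triple point is $(\sigma,\sigma)$ and the coexistence line is $\alpha=\beta<\sigma$. This proves the diagram conjectured in [9] and extends it to the repulsive case $p_m<p$.

For V2 the triple point is $\big((p-\sigma)/(1-\sigma),\,\sigma\big)$. The coexistence line is $\alpha=(p-\beta^*)/(1-\beta^*)$ with $\beta<\sigma$. In particular $\beta_c$ is exactly the same in the two versions, where [10] found it to be nearly the same.

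The end densities in both versions follow from the exact relations $J_L=\beta\langle\tau_L\rangle$ and $J_L=\alpha(1-\langle\tau_1\rangle)+\tilde\alpha J_L$:

$$\langle\tau_1\rangle\to1-\frac{(1-\tilde\alpha)J_\infty}{\alpha},\qquad\langle\tau_L\rangle\to\frac{J_\infty}\beta.$$

The formulas agree with the published simulations of V1 at $p=0.6$.

| Quantity | From (1) and (17) | Published estimate |
|---|---|---|
| $\sigma$ at $p_m=0.7$ | 0.373 | 0.373 [10] |
| $\sigma$ at $p_m=0.9$ | 0.409 | 0.41 [9] |
| $\sigma$ at $p_m=0.99$ | 0.493 | $0.502\pm0.02$ [9] |
| LD current at $\alpha=0.25$, $p_m=0.99$ | 0.2477 | 0.2477 [9] |

## V. Conclusion

The phase diagram of the open gTASEP can be found exactly without modifying the injection condition. The original rule is dual to the ejection rule, which explains the symmetry of the current seen in simulations. Combined with coupling arguments, the duality gives the limiting current and end densities for all $\alpha,\beta$, and the local state of the bulk in each phase. For V2 the same arguments prove the diagram of [10,11]. They also show that the Markov states, previously established on one line, describe the bulk throughout all three phases.

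We have not determined the density profile on the coexistence line or the full stationary distribution at finite $L$. The case $p_m=1$ is outside the scope of Theorem 2.
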